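# The Hausdorff Dimension of Fractal Patterns in Music

Claude

*Autonomous unpublished manuscript*

## Abstract

A melody heard at several speeds at once resembles a fractal, but the dimensions assigned to such passages have been indices fixed by convention. We attach a compact set of chords to every prolation canon and nested sequence, and study its Hausdorff dimension. When the tempo ratios of a canon are not all powers of one number, we find the dimension exactly, for every motif and all real tempos. In a bounded passage it is set by the fastest voice. Over an unlimited performance it is a sum over the places of a number field, or is infinite if some ratio is transcendental. When the ratios are powers of one algebraic number, the dimension can depend on the order of the notes. The results identify when the formulas of McDonough and Herczyński give true dimensions, and are applied to works from Ockeghem to Nancarrow.

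# I. Introduction

Ratios enter music twice, as intervals between pitches and as proportions between speeds. Ockeghem and Josquin wrote single lines to be sung at several speeds at once. Five centuries later, Nancarrow punched canons into piano rolls in proportions such as $17:18:19:20$ and $\sqrt2:2$. In all these pieces one figure appears on several scales, and it is natural to ask for its dimension.

McDonough and Herczyński [1] proposed the sum $D=D_o+D_t$ of a temporal and a tonal dimension. For $N$ copies of a motif at time scale $\epsilon$, they set

$$D_o=\frac{\ln N}{\ln(1/\epsilon)},\qquad D_t=\frac{\ln N}{\ln(1/\epsilon\chi_o)},\tag{1.1}$$

where $\chi_o$ is the mean interval between consecutive notes, in octaves. For a canon they average and rescale such terms over pairs of voices, with $N$ the ratio of the numbers of statements of the theme.

This proposal has three limitations. It exhibits no set having these dimensions. Its value for a canon depends on where the music stops: if $n$ voices simply keep playing, $D_o$ tends to $n-1$ whatever their tempos. Finally, the pitches enter only through $\chi_o$.

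Here we keep the two ingredients of [1], the time scale and the tonal factor, and derive the dimensions from them. The main results are Theorems 2 and 3.

# II. Review of Literature

The earliest measures of scaling in music were statistical [2], and later work estimated the box dimension of melodic contours [3]. The structural approach of [1] builds on Henderson-Sellers and Cooper [4] and Brothers [5]. More recently, Callender [6] has constructed melodies that form consistent canons at all tempo ratios, including irrational ones. We know of no earlier proof that an index assigned to a canon is a Hausdorff dimension.

The mathematical antecedents lie in dynamics. Multiplication by an algebraic number has entropy equal to the logarithm of its Mahler measure [7]. Codings of multiplication by $p/q$ with particular partitions into equal arcs were studied by Wilson [8], Ward and Yayama [9], and Kopra [10].

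For several commuting maps, orbit growth at arbitrarily fine resolution is measured by slow entropy, which is a sum of maximal Lyapunov exponents [11,12]. Our formula (6.1) has this known shape. What is new, to our knowledge, is that a single arbitrary step function, even one with two values, attains it up to logarithmic factors in the pattern count. The classification of measurable factors by Einsiedler and Lindenstrauss [13] is a qualitative relative of this fact, but does not count patterns.

We borrow two ideas: Riesz products [14], and the use of directions along which a higher rank action neither expands nor contracts a given displacement [15].

Section III defines the sets of chords, and Section IV treats nested sequences. Sections V and VI prove the main results, and Section VII treats the remaining canons. Examples and discussion follow.

# III. Musical Fractals as Sets of Chords

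A *motif* is a right-continuous step function $\phi$ from $\mathbb T=\mathbb R/\mathbb Z$ to a finite set $A$ of pitches, with finitely many jumps and least period 1. Note lengths are arbitrary, a rest counts as a pitch, and repeated notes are treated as tied. We write $\|u\|$ for the distance from $u$ to the nearest integer.

Let the slowest voice have tempo 1 and the others $1<b_1<\dots<b_r$. Call the canon *geometric* if all the $b_j$ are integer powers of one number. Otherwise two of them are multiplicatively independent, and we call it *mixed*. Thus $2:3$ and $1:2:4:8$ are geometric, while $1:2:3$ and $5:6:8$ are mixed.

A drawing of the Cantor set shows a few stages of a rule, and the dimension belongs to the limit. For a canon, we take the rule to be that a voice of tempo $s$ is accompanied by voices of tempos $sb_1,\dots,sb_r$. Iteration gives the set of voices

$$S=\{b_1^{n_1}\cdots b_r^{n_r}:n_j\in\mathbb Z_{\ge0}\}.$$

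The *chord* at time $t$ is

$$c(t)=\big(\phi_s(st)\big)_{s\in S}.\tag{3.1}$$

The canon is *strict* if every $\phi_s$ is the same motif. Outside Section VII, each $\phi_s$ may be any translate of a motif from a fixed finite list. This allows delays, retrogrades and double canons. Transposition and inversion merely rename pitches.

Following [1], each refinement multiplies the scale by $1/b_j$ and by a tonal factor $\chi\in(0,1]$. Put

$$\ell_j=\ln(b_j/\chi),\qquad \ell(s)=\min\Big\{\sum n_j\ell_j:\prod b_j^{n_j}=s\Big\},$$

$$\operatorname{dist}(c,c')=\max\{e^{-\ell(s)}:c_s\ne c'_s\}.\tag{3.2}$$

For $\chi=1$, this is the time the slowest disagreeing voice takes to state the motif.

For a time interval $I$, let $X(I)$ be the closure of $\{c(t):t\in I\}$. We speak of a *passage* when $I$ is bounded and of positive length, and of the *whole performance* when $I=[0,\infty)$.

**Definition.** The tonal dimension $D_t$ is the Hausdorff dimension of $X(I)$ with $\chi=\chi_o$. The temporal dimension $D_o$ is the supremum of that dimension over all motifs, with $\chi=1$. The total is $D=D_o+D_t$.

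Lowering $\chi$ shrinks distances, so $D_o\le D\le2D_o$, as in [1]. A constant melody gives one chord and $D_t=0$.

Let $S_\lambda=\{s:\ell(s)\le\lambda\}$, a set of $O(\lambda^r)$ voices. Let $\mathcal N(\lambda)$ be the number of distinct restrictions to $S_\lambda$ of chords in $X(I)$. The box dimension is $\lim\lambda^{-1}\ln\mathcal N(\lambda)$.

Lower bounds will come from the mass distribution principle [16]. If a nonzero measure on $X(I)$ gives each such restriction mass $O(e^{-a\lambda})$, then the Hausdorff dimension is at least $a$. Below, "dimension" means that the Hausdorff and box dimensions agree, and $C$ denotes constants that may change from line to line.

# IV. Temporal Scaling

Consider first a nested sequence. Its motif has relative durations $\epsilon_1,\dots,\epsilon_N\in(0,1)$ and pitches $a_1,\dots,a_N$, measured from the first note. The note of order $k$ with address $i_1\dots i_k$ has duration $\epsilon_{i_1}\cdots\epsilon_{i_k}$ and pitch $a_{i_1}+\dots+a_{i_k}$.

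An infinite address gives a chord, namely the pitches of its notes of orders $1,2,\dots$. If two chords agree exactly through order $k$, their distance is $\chi^k$ times the longest duration of a note of order $k$ with that pitch history.

**Theorem 1.** *Let $\tau_a$ be the largest $\epsilon_i$ with $a_i=a$. The dimension $x$ of the set of chords solves*

$$\sum_{a\in A}(\chi\tau_a)^x=1.\tag{4.1}$$

*Proof.* This is Moran's argument [16]. Taking differences of successive pitches identifies the chords with $A^{\mathbb N}$. If $|A|=1$, then $x=0$. Otherwise the cylinder of a word has diameter $\prod\chi\tau_a$, the product running over its letters. The product measure with weights $(\chi\tau_a)^x$ gives each cylinder its diameter to the power $x$. This gives the lower bound. Cutting each branch when its diameter first falls below a given size gives the upper bound. ∎

The supremum over pitches is attained when they are distinct, so $\sum_i\epsilon_i^{D_o}=1$. This recovers the temporal dimension of [1] for every nested sequence. With equal durations, the tonal formula in (1.1) is correct exactly when no pitch recurs. In general $N$ must be replaced by $|A|$.

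For canons there is a simple upper bound. Put

$$\kappa=\max_j\frac{\ln b_j}{\ell_j}=\frac{\ln b_r}{\ln(b_r/\chi)}.\tag{4.2}$$

A voice in $S_\lambda$ has tempo at most $e^{\kappa\lambda}$, so it changes pitch $O(e^{\kappa\lambda})$ times in a passage. Hence, in a passage,

$$\mathcal N(\lambda)\le C\lambda^re^{\kappa\lambda}.\tag{4.3}$$

# V. Tonal Complexity

A melody can fall short of (4.3) if many instants produce the same chord. The next lemma says that each voice has a definite chance of telling two instants apart.

**Lemma 1.** *Given $\eta>0$, there are $\zeta>0$ and a nonnegative trigonometric polynomial $g$ of mean $\vartheta<1$ with the following property. For every voice $s$ and every $a$ with $\|a\|\ge\eta$, some translate $g_{s,a}$ of $g$ satisfies*

$$\phi_s(u)=\phi_s(u+a')\ \text{ and }\ \|a'-a\|\le\zeta\quad\Longrightarrow\quad g_{s,a}(u)\ge1.\tag{5.1}$$

*Proof.* Fix a motif $\phi$. Since $a$ is not a period, $\phi(u)\ne\phi(u+a)$ for some $u$. Moving $u$ slightly to the right, we may assume that neither point is a jump. The inequality then persists near $(u,a)$.

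By compactness, one $\zeta$ serves all such $a$ and all motifs in the list: there is an arc of length $\zeta$ on which $\phi(u)\ne\phi(u+a')$ whenever $\|a'-a\|\le\zeta$. Translating the motif only moves this arc. By the Weierstrass theorem, choose $g\ge0$ of mean less than 1 with $g\ge1$ outside $[0,\zeta]$. ∎

Let $\nu$ be the degree of $g$. Call $u_1,\dots,u_m$ *dissociated* if $\sum n_iu_i\ne0$ for all integers $|n_i|\le\nu$ that are not all zero. For such numbers, a product $\prod g_i(u_it)$ of translates of $g$ has constant term $\vartheta^m$.

**Theorem 2.** *Every passage of a mixed canon has dimension $\kappa$, for all real tempos and all motifs. Thus*

$$D_o=1,\qquad D_t=\frac{\ln b_r}{\ln(b_r/\chi_o)}.\tag{5.2}$$

*Proof.* By (4.3), only the lower bound is needed. Let $b=b_r$, and let $b'$ be a ratio independent of it. Apply Lemma 1 with $\eta=1/(2b^2)$. Fix a finite $(\zeta/b)$-dense subset $W$ of $\{z:1/(2b^2)\le|z|\le1/(2b)\}$. Take $m$ large, so that $\delta=|W|\vartheta^m$ is small.

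Infinitely many numbers $b'^{\,i}b^{-j}$ with $i,j\ge0$ lie in $[1,b)$. Choose dissociated $u_1,\dots,u_m$ among them; each new choice has only finitely many values to avoid. For $k\ge k_0$, the numbers $b^ku_i$ are voices in $S_{k\ell_r+C}$. Define

$$H_k(t)=\sum_{z\in W}\ \prod_{i=1}^m g_{b^ku_i,\,u_iz}(b^ku_it).$$

Call the scale $k$ *bad* for $t$ if $H_k(t)\ge1$. Suppose $c(t)$ and $c(t+y)$ agree at these $m$ voices, where

$$\tfrac12b^{-k-2}<|y|\le\tfrac12b^{-k-1}.\tag{5.3}$$

Applying (5.1) with the point of $W$ nearest to $b^ky$ shows that $k$ is bad for $t$.

The constant term of $H_k$ is $\delta$. Its other frequencies are $b^k$ times members of a fixed finite set of nonzero reals, and its coefficients are uniformly bounded. Therefore

$$\int_I(H_k-\delta)(H_{k'}-\delta)\,dt=O(b^{-|k-k'|}).$$

So $\sum_{k_0\le k<n}(H_k-\delta)$ has second moment $O(n)$. Chebyshev's inequality and the Borel–Cantelli lemma along the squares, together with the boundedness of $H_k$, show that the averages of $H_k$ tend to $\delta$ almost everywhere.

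Choose $E\subset I$ of positive measure and diameter at most $\frac12b^{-k_0-1}$ on which, for all $n\ge n_0$, at most $2\delta n$ scales in $[k_0,n)$ are bad.

Consider the points of $E$ that share a chord on $S_{n\ell_r+C}$ and share a set $J$ of bad scales in $[k_0,n)$. If $k\notin J$, no two of them have a difference satisfying (5.3). So a subset of diameter at most $\frac12b^{-k-1}$ already has diameter at most $\frac12b^{-k-2}$. If $k\in J$, such a subset splits into $\lceil b\rceil$ pieces of that diameter.

Summing over $J$, the points of $E$ with a given chord on $S_{n\ell_r+C}$ have measure at most

$$\sum_{i\le2\delta n}\binom ni\,\lceil b\rceil^{2\delta n}\,b^{-n}\le b^{-n}e^{\varepsilon n},$$

where $\varepsilon\to0$ as $\delta\to0$. The Hausdorff dimension is therefore at least $(\ln b-\varepsilon)/\ell_r$. Let $m\to\infty$. ∎

The two-voice formula of [1] is thus exact for every mixed canon, when applied to its outer tempos. The inner voices add no further terms.

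# VI. Fractal Dimension of the Whole Performance

As a performance continues, the voices meet in new alignments. Their number is governed by the arithmetic of the tempos.

Suppose the $b_j$ are algebraic, and let $K=\mathbb Q(b_1,\dots,b_r)$. For a place $v$ of $K$, let $K_v$ be the completion and $d_v$ the local degree. Let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. With $\ln^+=\max(\ln,0)$, put

$$\kappa_v=\max_j\frac{\ln^+|b_j|_v}{\ell_j},\qquad \Delta=\sum_vd_v\kappa_v.\tag{6.1}$$

**Theorem 3.** *Consider the whole performance of a mixed canon, with any motifs. If all tempo ratios are algebraic, its dimension is $\Delta$, and for large $\lambda$*

$$\lambda^{-C}e^{\Delta\lambda}\le\mathcal N(\lambda)\le\lambda^Ce^{\Delta\lambda}.\tag{6.2}$$

*If some ratio is transcendental, its dimension is infinite.*

For rational tempos, (6.1) reads

$$\Delta=\kappa+\sum_{p\text{ prime}}\ \max_j\frac{\ln q_{j,p}}{\ln(b_j/\chi)},\tag{6.3}$$

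where $q_{j,p}$ is the largest power of $p$ dividing the denominator of $b_j$. The first term is the dimension of a passage, and each prime in a denominator adds another.

*Proof.*

**Step 1. The space of alignments.** For use in Step 7, we work slightly more generally. Let $\xi\mapsto\bar\xi$ be a ring homomorphism from $\mathbb Z[b_1,\dots,b_r]$ to the algebraic numbers. Assume that the $\beta_j=\bar b_j$ are nonzero and that two of them are multiplicatively independent. For algebraic tempos, take the identity.

Define $K$, $\kappa_v$ and $\Delta$ using the $\beta_j$, with the $\ell_j$ unchanged. Then

$$|\bar s|_v\le e^{\kappa_v\ell(s)}.\tag{6.4}$$

Let $P$ consist of the archimedean places and those with $\kappa_v>0$. Put $V=\prod_{v\in P}K_v$, with norm $|y|=\max_v|y_v|_v$. We use two standard facts [17]. The ring $\mathcal O_P$ of elements integral outside $P$ is discrete and cocompact in $V$. Also, $V$ is identified with its dual by $(x,y)\mapsto\psi(xy)$, where $\psi:V\to\mathbb T$ is a sum of nontrivial local characters.

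The ring $R=\mathbb Z[\beta_1,\dots,\beta_r]$ is discrete and cocompact too. Indeed, a ring between $\mathcal O_K$ and $K$ is the intersection of the valuation rings containing it, so $\mathcal O_KR=\mathcal O_P$. Since $R$ spans $K$ over $\mathbb Q$, we have $k\mathcal O_K\subset R$ for some integer $k\ge1$. Hence $k\mathcal O_P\subset R\subset\mathcal O_P$.

The annihilator $\Lambda$ of $R$ is therefore discrete, and $G=V/\Lambda$ is the compact dual group of $R$. To $x\in G$ attach the chord $c(x)=(\phi_s(\psi(\bar sx)))_s$.

By Kronecker's theorem, the characters $\xi\mapsto\xi t$ with $t\ge0$ are dense among all characters of $\mathbb Z[b_1,\dots,b_r]$. So $c(x)\in X([0,\infty))$ whenever no phase $\psi(\bar sx)$ is a jump of $\phi_s$. This holds for almost every $x$.

Let $\mu=\max(2,\max_{j,v}|\beta_j|_v)$. Fix $\rho>0$ so small that $\Lambda$ has no nonzero point of norm at most $\mu\rho$, and that the nonarchimedean parts of $\psi$ vanish on vectors of norm at most $\rho$. The boxes

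$$B(\lambda)=\{y:|y_v|_v\le\rho e^{-\kappa_v\lambda}\text{ for all }v\in P\}$$

have Haar measure comparable to $e^{-\Delta\lambda}$.

**Step 2. The upper bound.** For algebraic tempos, each time $t$ defines a point of $G$ with the same chord. Cover $G$ by $O(e^{\Delta\lambda})$ translates of $B(\lambda)$.

On one translate, (6.4) shows that the phase of each voice in $S_\lambda$ is an affine function, of bounded range, of the $d=[K:\mathbb Q]$ real archimedean coordinates. The chord is thus constant on each face of an arrangement of $O(\lambda^r)$ hyperplanes in $\mathbb R^d$. There are $O(\lambda^{rd})$ faces, which proves the upper bound in (6.2).

**Step 3. Many voices register each displacement.** The shell $Z=\{z:\rho\le|z|\le\mu\rho\}$ is compact and misses $\Lambda$. The elements $\bar s$ generate $R$ additively. Hence there are a finite set $F\subset S$ and $\eta>0$ such that

$$\max_{f\in F}\|\psi(\bar fz)\|\ge\eta\qquad(z\in Z).\tag{6.5}$$

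Apply Lemma 1 with this $\eta$.

Let $y\in B(n)\setminus B(n+1)$ and $1\le m\le n/\ell_r$. For some $v$ we have $|y_v|_v>\rho e^{-\kappa_v(n+1)}$, which forces $\kappa_v>0$. Choose $j$ with $|\beta_j|_v=e^{\kappa_v\ell_j}$, and choose $j'$ with $\beta_{j'}$ independent of $\beta_j$. For $0\le i<m$, we have $|\beta_{j'}^iy|\le\rho$, whereas

$$|\beta_j^k\beta_{j'}^iy|\ge\rho\exp\big(\kappa_v(k\ell_j-n-1)-Cm\big).$$

Let $k_i$ be the least $k\ge0$ for which the left side exceeds $\rho$. Then $k_i\ge1$, $k_i\ell_j\le n+Cm$, and $z_i=\beta_j^{k_i}\beta_{j'}^iy$ lies in $Z$.

Choose $f_i$ for $z_i$ by (6.5), and put $s_i=f_ib_j^{k_i}b_{j'}^i$. With constants independent of $y$, $n$ and $m$,

$$s_i\in S_{n+Cm},\qquad\|\psi(\bar s_iy)\|\ge\eta,\qquad|\bar s_iy|\le C.\tag{6.6}$$

**Step 4. A fixed proportion of these voices is dissociated.** For at least $m/|P|$ indices, the norm of $z_i$ is attained at the same place $w$. Minimality of $k_i$ gives $|\beta_j|_w>1$. For these indices,

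$$k_i\ln|\beta_j|_w+i\ln|\beta_{j'}|_w=-\ln|y_w|_w+O(1).\tag{6.7}$$

At some place $w'$ of $K$, the vector $(\ln|\beta_j|_{w'},\ln|\beta_{j'}|_{w'})$ is not a multiple of the corresponding vector at $w$. Otherwise, the infinitely many elements $\beta_j^k\beta_{j'}^i$ $(k,i\in\mathbb Z)$ with $w$-absolute value in $[1,|\beta_j|_w)$ would have bounded height, contrary to Northcott's theorem.

Eliminating $k_i$ by (6.7) gives

$$\ln|\bar s_i|_{w'}=\alpha i+\alpha'+O(1).$$

Here $\alpha'$ does not depend on $i$, and $\alpha\ne0$ belongs to a fixed finite set.

Thinning the indices by a bounded factor leaves at least $m/C$ elements whose $w'$-absolute values, in increasing order, have successive ratios at least $\nu^2+2$. A nonzero integer of size at most $\nu$ has $w'$-absolute value in $[1/\nu,\nu]$. So in any nontrivial combination with such coefficients, the largest term exceeds the sum of the others. These $\bar s_i$ are therefore dissociated. Call the corresponding set of voices $T(y)$.

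**Step 5. All displacements at once.** Fix a small $\varepsilon>0$. Split the ball $|y_v|_v\le\rho$ into a central ball of radius $\frac12\varepsilon e^{-2\kappa_vn}$ and $O(n)$ dyadic annuli. Split each annulus into boundedly many pieces of diameter at most $\varepsilon$ times its inner radius.

Choose a point of $B(n)\setminus B(n+1)$ from each product of pieces that meets this set. This gives a set $Y_n$ of $O(n^{|P|})$ points. Every $y\in B(n)\setminus B(n+1)$ has a $y'\in Y_n$ with

$$|y_v-y'_v|_v\le\varepsilon\max\big(|y'_v|_v,\ e^{-2\kappa_vn}\big)\qquad(v\in P).$$

Take $m=\lceil C_1\ln n\rceil$, so that $T(y')\subset S_{2n}$ for large $n$. For $s\in T(y')$, (6.4) and (6.6) give $|\bar s(y-y')|\le C\varepsilon$. We fix $\varepsilon$, independently of $C_1$, so that this implies $\|\psi(\bar sy)-\psi(\bar sy')\|\le\zeta$. Define

$$H_n(x)=\sum_{y'\in Y_n}\ \prod_{s\in T(y')}g_{s,\,\psi(\bar sy')}\big(\psi(\bar sx)\big).$$

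By (5.1), $H_n(x)\ge1$ whenever $c(x)$ and $c(x+y)$ agree on $S_{n+Cm}$ for some $y\in B(n)\setminus B(n+1)$. By dissociation and orthogonality of characters,

$$\int_GH_n\le Cn^{|P|}\vartheta^{m/C}=O(n^{-2})$$

once $C_1$ is large enough. Hence, for almost every $x$, we have $H_n(x)<1$ for all large $n$.

**Step 6. The lower bound.** Choose $n_0$ and a set $E\subset V$ of positive finite measure with three properties:

- $H_n<1$ on $E$ for all $n\ge n_0$;
- $E-E\subset B(n_0)$;
- no phase of a point of $E$ is a jump.

Suppose $x,x'\in E$ have the same chord on $S_{n+C\ln n}$. By Step 5, $x'-x$ lies in none of the sets $B(k)\setminus B(k+1)$ with $n_0\le k<n$. So it lies in $B(n)$.

Consequently, the points of $E$ with a given chord on $S_\lambda$ have measure $O(\lambda^Ce^{-\Delta\lambda})$. This proves the lower bound in (6.2), and shows that the Hausdorff dimension is at least $\Delta$.

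**Step 7. Transcendental ratios.** Keep two independent ratios $b,b'$, with $b$ transcendental. Discarding the other voices does not increase distances. For each large prime $p$, we construct a homomorphism $b\mapsto p$, $b'\mapsto\gamma_p$ with independent images. Step 6 then bounds the dimension below by $\ln p/\ln(b/\chi)$, which is unbounded.

If $b'$ is transcendental over $\mathbb Q(b)$, take $\gamma_p=2$. Otherwise, let $\Phi\in\mathbb Z[X,Y]$ be irreducible with $\Phi(b,b')=0$, and of degree $d$ in $Y$. Let $\gamma_p$ be a root of $\Phi(p,Y)$. For large $p$, we have $p^{-C}\le|\gamma_p|\le p^C$.

Suppose $\gamma_p^n=p^m$ with $n\ge1$. Then $|m/n|\le C$, and a valuation above $p$ shows that $k=d!\,m/n$ is an integer. The number $\gamma_p^{d!}p^{-k}$ is a root of unity of degree at most $d$, so its order is bounded. Thus $(m,n)$ may be taken from a finite list independent of $p$.

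If one relation held for infinitely many $p$, Bézout's theorem would make $\Phi$ divide the numerator of $Y^n-X^m$. This would give $b'^{\,n}=b^m$, a contradiction. ∎

# VII. Geometric Canons

Now let $b>1$ generate the group of tempo ratios, and write $b_j=b^{k_j}$. All but finitely many nonnegative powers of $b$ are voices. They satisfy $\ell(b^k)=kL+O(1)$, where $L=\ell_r/k_r$, and $\kappa=(\ln b)/L$.

For a strict canon, let $\Sigma$ be the closure of the sequences $(\phi(b^kt))_{k\ge0}$ with $t\ge0$. It is a subshift, because shifting replaces $t$ by $bt$. Let $h$ be its topological entropy, and let $A$ contain only the pitches used.

**Theorem 4.** *The whole performance of a strict geometric canon has dimension $h/L$. Moreover:*

*(a) If $b$ is transcendental, then $h=\ln|A|$.*

*(b) If $b$ is algebraic with Mahler measure $M(b)$, then the maximum of $h$ over motifs is $\ln M(b)$, and the infimum is 0.*

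*(c) If $b=p/q$ in lowest terms and the motif has $N$ equal notes of distinct pitches, then $h=\ln\min(N,p)$.*

*(d) A passage has dimension $\kappa$ if there is $\alpha>0$ such that $\phi(u+y)\ne\phi(u)$ for all $u$ and all $y\in(\alpha,b\alpha]$. If $b$ is an integer, every passage has dimension $h/L$.*

*Proof.* By Furstenberg's theorem [18], a subshift has dimension $h/L$ when sequences first differing at position $k$ are at distance $e^{-kL}$. Omitting finitely many coordinates is bi-Lipschitz on each cylinder that fixes them. This gives the first claim.

(a) The powers of $b$ are rationally independent, so every finite chord occurs by Kronecker's theorem.

(b) Here $\Delta=\ln M(b)/L$, and Steps 1 and 2 do not use independence. This gives $h\le\ln M(b)$.

Step 3 with $m=1$ does not use independence either. For $N\ge1/\eta$ equal distinct notes, the voice it supplies separates $c(x)$ from $c(x+y)$ for every $x$. Step 6 then gives equality, in agreement with [7].

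For the infimum, fix an irrational $a$. Let the motif have one pitch on $[a,a+\varepsilon)$ and another elsewhere. Let $f_j$ be the integer minimal polynomial of $b^j$, so that $f_j(1)\ne0$. Given $n$, choose $\varepsilon$ so small that $\varepsilon\|f_j\|_1<\|f_j(1)a\|$ for $1\le j\le n$, where $\|f_j\|_1$ is the sum of the absolute coefficients.

With $d=\deg b$, the identity $b^kt\,f_j(b^j)=0$ shows that positions $k,k+j,\dots,k+dj$ cannot all carry the first pitch. By Szemerédi's theorem [19], a subset of $\{0,\dots,n-1\}$ with no progression of length $d+1$ has size $o(n)$. So there are only $e^{o(n)}$ words of length $n$. Since $h$ is at most $1/n$ times the logarithm of this count, it can be made arbitrarily small.

(c) The upper bound follows from (b), since $M(p/q)=p$, and from $h\le\ln N$. For the lower bound, replace $t$ by $t+jq^{n-1}/p^{k+1}$, where $0\le k<n$. This fixes the phases at positions $k+1,\dots,n-1$. As $j$ varies, the phase at position $k$ visits $p$ equally spaced points, which carry $\min(N,p)$ pitches. Choosing pitches from position $n-1$ down to 0 gives $\min(N,p)^n$ words. The cases $N=p$ and $N=pq$ go back to [8] and [10].

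(d) If two sufficiently close times satisfy $|t-t'|>\alpha b^{-n}$, then $b^k|t-t'|\in(\alpha,b\alpha]$ for some voice $b^k$ with $k\le n$. That voice separates their chords. The mass distribution principle on a short subinterval, together with (4.3), gives dimension $\kappa$.

If $b$ is an integer, $b^kI$ contains a full period for some $k$. The $k$-fold shift, which is Lipschitz, then maps the sequences of the passage onto $\Sigma$. ∎

Condition (d) holds for equal notes if every $\lceil b\rceil+1$ cyclically consecutive notes have distinct pitches. It follows that $D_o=1$ for every passage of every canon. For every whole performance, $D_o$ is (6.1) at $\chi=1$, or is infinite if a ratio is transcendental.

# VIII. Examples: Prolation Canons

The numbers below are evaluations of the closed formulas. In the first four examples, the tempos and $\chi_o$ are taken from [1].

**1. Ockeghem, *Missa Prolationum*, Kyrie I, upper voices.** The tempos are $2:3$ and $\chi_o=0.37$. In a passage, $D_o=1$ and $D_t\le0.29$, so the tonal value in [1] is the largest possible one. For the whole performance, $D_o=\ln3/\ln1.5\approx2.71$ and $D_t\le0.79$.

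**2. Josquin, *Missa L'homme armé*, Agnus Dei II.** The tempos $1:2:3$ are mixed and have no denominators. With $\chi_o=0.23$, both a passage and the whole performance have

$$D_o=1,\qquad D_t=\frac{\ln3}{\ln(3/0.23)}\approx0.43.$$

The pairwise rule of [1] gives 2 and 0.64.

**3. Brahms, Op. 29.** The tempos are $1:2$ and $\chi_o=1/6$, so $D_o=1$ and $D_t\le\ln2/\ln12\approx0.28$. The value 1.28 printed in [1] appears to be a misprint, since it exceeds $D_o$.

**4. Shostakovich, Symphony No. 15.** The tempos $5:6:8$ give the mixed ratios $6/5$ and $8/5$. With $\chi_o=0.24$, a passage has $D_o=1$ and $D_t\approx0.25$. In the whole performance the prime 5 contributes:

$$D_o=1+\frac{\ln5}{\ln(6/5)}\approx9.83,\qquad D_t\approx1.25.$$

The value $D_o=8.55$ in [1] arises from the staggered entries. The present values hold for any entry delays.

**5. Nancarrow, Studies for Player Piano** [20]. For the whole performance, the tempos $17:18:19:20$ of Study 36 give

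$$D_o=1+\frac{\ln17}{\ln(18/17)}\approx50.6.$$

The ratio $\sqrt2$ of Study 33 gives $D_o=2$. For Study 40, in the proportion $e:\pi$, $D_o$ is infinite exactly when $\pi/e$ is transcendental.

**6. The order of notes.** Take $b=2$ and the motifs G C G G G G G G and G G C G G G G G, in equal notes a fifth apart. They have the same pitches, the same intervals and $\chi_o=1/6$. Formula (1.1) gives $D_t\approx0.28$ for both.

A voice sings C when three consecutive binary digits of $t$ read 001 in the first case, or 010 in the second. Occurrences of 001 must be at least three positions apart, and those of 010 at least two. Every such spacing is realized, by filling the gaps with ones or zeros, respectively. So $e^h$ is the largest real root of $x^3=x^2+1$ or of $x^2=x+1$. Dividing by $L=\ln12$ gives

$$D_t\approx0.154\qquad\text{and}\qquad D_t\approx0.194.$$

# IX. Examples: Nested Sequences

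**1. Handel, *The Harmonious Blacksmith*.** The motif has three distinct pitches, $\chi_o=0.21$, and scales $1/6$ and $1/3$. Theorem 1 shows that the tonal values 0.33 and 0.41 in [1] are Hausdorff dimensions.

**2. A Koch-like motif.** Replace each note by three of half its length, with the outer two at the same pitch. Then $D_o=\ln3/\ln2$. However, $D_t=\ln2/\ln(2/\chi_o)$, which is smaller than (1.1) predicts.

**3. Unequal durations.** For two eighths and two quarters with distinct pitches, [1] gives only the temporal dimension. The tonal dimension solves $2(\chi_o/8)^{D_t}+2(\chi_o/4)^{D_t}=1$.

# X. Summary Discussion

Sets of chords turn the temporal and tonal indices of [1] into Hausdorff dimensions. The earlier formulas are exact for nested sequences of distinct pitches and for passages of two-voice canons satisfying Theorem 4(d). The pairwise rule for more voices is replaced by (5.2) in a passage, and by (6.1) over a whole performance.

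For algebraic tempos there is a sharp division. In a geometric canon, a suitable motif makes the dimension arbitrarily small, and rearranging the notes can change it. In a mixed canon, every motif attains the largest dimension that the tempos and $\chi$ allow.

# XI. Concluding remarks

These dimensions belong to the infinite continuation defined in Section III. That continuation is a modelling choice, and a score realizes only its first stage or stages. The canon motifs are periodic, so ever-lengthening themes are not covered, and we make no claim about perception.

Mixed canons and nested sequences are solved completely within this model. Geometric canons are not. We have no closed formula for an arbitrary motif at an algebraic ratio such as $3:2$. For a passage at a non-integer ratio, we have only upper bounds and the criterion in Theorem 4(d).
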